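\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\iA}{\mathcal{A}}
\newcommand{\iC}{\mathcal{C}}
\newcommand{\iE}{\mathcal{E}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\iV}{\mathcal{V}}
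\newcommand{\iW}{\mathcal{W}}
\newcommand{\iZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Uniform interior point theorems]{Uniform interior point theorems \\ for fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a linear Brownian motion. Kaufman proved in 1989 that, almost surely, for every closed set $F\subset [0,1]$ with $\dim_H F>1/2$ the image $B(F+t)$ has positive Lebesgue measure for almost all $t$. We show that positive measure can be replaced by non-empty interior, still with a single null event for all $F$, and that the exceptional values of $t$ form a set of dimension at most $3/2-\dim_H F$.

More generally, let $B\colon \R^N\to \R^d$ be a fractional Brownian motion of index $\alpha$. We prove that, almost surely, for all Borel sets $F$ with $\dim_H F>\alpha d$ we have
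\[\dim_H\{t: B(F+t) \textrm{ has empty interior}\}\leq \max\{\alpha d,\, 3\alpha d-\dim_H F\}.\]
The bound is best possible when $\dim_H F\geq 2\alpha d$. If $\alpha d\leq N/2$, it gives interior points for almost all $t$ at the optimal threshold $\dim_H F>\alpha d$. An arbitrary Borel drift may be added, even one that depends on the path. As an application, if for each $t$ in a Borel set of dimension greater than $1/2$ we choose a level set of a linear Brownian motion measurably and shift it by $-t$, then the union of these sets has positive measure.
\end{abstract}

\maketitle

\section{Introduction}

A statement about the images of sets under a random map is called \emph{uniform} if it holds for all the sets outside one event of probability zero. The sets may then be chosen after the path has been seen. The model example is the theorem of Kaufman \cite{K69} that planar Brownian motion doubles the Hausdorff dimension $\dim_H$ of every set of times. This paper is about uniform conditions for an image to contain an open set.

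Throughout, $B\colon \R^N\to \R^d$ is a fractional Brownian motion of index $\alpha\in (0,1)$, see Section~\ref{s:prel}. Linear Brownian motion is the case $N=d=1$, $\alpha=1/2$. For one fixed set the following theorem was proved by Kaufman \cite{K75} for linear Brownian motion, and by Pitt \cite{P} and Kahane \cite[Chapter~18]{Kh} in general. See Erraoui and Hakiki \cite{EH} for a version with a deterministic drift.

\begin{theorem*}[Kaufman, Pitt, Kahane]
Let $F\subset \R^N$ be a compact set with $\dim_H F>\alpha d$. Then $B(F)$ has non-empty interior almost surely.
\end{theorem*}

The threshold cannot be lowered: by H\"older continuity, $\dim_H F<\alpha d$ implies $\dim_H B(F)<d$. The theorem is far from uniform. After removing a suitable countable family of level sets from $\R^N$, we are left with a set of full measure whose image has empty interior.

\bigskip

Level sets also obstruct uniform dimension formulas when $\alpha d<N$, and two remedies have been studied. Balka and Peres \cite{BP} confine the sets to a fixed thin set.

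\begin{theorem*}[Balka and Peres]
Let $N=d=1$ and let $D\subset [0,1]$ be a deterministic set of modified Assouad dimension at most $\alpha$. Then, almost surely, $\dim_H B(A)=(1/\alpha)\dim_H A$ for all $A\subset D$.
\end{theorem*}

Kaufman \cite{K89} allows all closed sets, but translates them.

\begin{theorem*}[Kaufman]
Let $B$ be a linear Brownian motion. Almost surely, every closed set $F\subset [0,1]$ has the following properties for almost all $t>0$:
\begin{enumerate}[(i)]
\item $\dim_H B(F+t)=\min\{1,2\dim_H F\}$;
\item if $\dim_H F>1/2$, then $B(F+t)$ has positive Lebesgue measure.
\end{enumerate}
\end{theorem*}

Analogues were obtained by Khoshnevisan, Wu, and Xiao \cite{KWX} for the Brownian sheet, and by Wu and Xiao \cite{WX} for fractional Brownian motion. These results give positive measure where the theorem for a fixed set gives an open set. As far as we know, the problem of closing this gap goes back to \cite{K89}, see also \cite{KWX}, and it has remained open.

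\begin{problem} \label{p:K}
Let $B$ be a linear Brownian motion. Is it true that, almost surely, for every closed set $F\subset [0,1]$ with $\dim_H F>1/2$ the set $B(F+t)$ has non-empty interior for almost all $t>0$?
\end{problem}

We answer Problem~\ref{p:K} in the affirmative, and we bound the dimension of the set of exceptional translations.

\begin{definition}
For $F\subset \R^N$ and $f\colon F\to \R^d$ let
\[\iE(F,f)=\big\{t\in \R^N: \{B(s+t)+f(s): s\in F\} \textrm{ has empty interior}\big\}.\]
We write $\iE(F)=\iE(F,0)$ for the set of $t$ such that $B(F+t)$ has empty interior.
\end{definition}

\begin{theorem} \label{t:main}
Let $B\colon \R^N\to \R^d$ be a fractional Brownian motion of index $\alpha$. Almost surely, for all Borel sets $F\subset \R^N$ with $\dim_H F>\alpha d$ and all Borel maps $f\colon F\to \R^d$ we have
\[\dim_H \iE(F,f)\leq \max\{\alpha d,\, 3\alpha d-\dim_H F\}.\]
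\end{theorem}

If $\alpha d\leq N/2$, then the right-hand side is less than $N$, so we obtain the following.

\begin{corollary} \label{c:main}
Assume that $\alpha d\leq N/2$. Almost surely, for all Borel sets $F\subset \R^N$ with $\dim_H F>\alpha d$ the set $B(F+t)$ has non-empty interior for almost all $t\in \R^N$. For linear Brownian motion the exceptional set satisfies
\[\dim_H \iE(F)\leq 3/2-\dim_H F<1.\]
\end{corollary}

Besides solving Problem~\ref{p:K}, the corollary covers every real-valued fractional Brownian motion with $N\geq 2$. The term $\alpha d$ in Theorem~\ref{t:main} cannot be decreased.

\begin{theorem} \label{t:sharp}
Assume that $\alpha d<N$. Almost surely, for every $\sigma\in (0,N]$ there is a compact set $F\subset \R^N$ with $\dim_H F=\sigma$ and $\dim_H \iE(F)\geq \alpha d$. In particular, the bound of Theorem~\ref{t:main} is attained for every value of $\dim_H F$ in $[2\alpha d,N]$.
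\end{theorem}

The interior points come from continuous occupation densities. A finite Borel measure on $\R^N$ is called \emph{$\sigma$-Frostman} if it has compact support and there is a $C<\infty$ such that every ball of radius $r$ has measure at most $Cr^{\sigma}$.

\begin{theorem} \label{t:density}
Let $\sigma,\tau\in (0,N]$ satisfy
\begin{equation} \label{eq:theta}
\theta:=\min\left\{\sigma,\, \tau,\, \frac{\sigma+\tau}{3}\right\}>\alpha d.
\end{equation}
There is a $\gamma>0$ such that the following holds almost surely. Let $\mu$ be any $\sigma$-Frostman measure, $\nu$ any $\tau$-Frostman measure, and $f\colon \R^N\to \R^d$ any bounded Borel map. Then for $\nu$ almost every $t$ the image of $\mu$ under $s\mapsto B(s+t)+f(s)$ has a $\gamma$-H\"older continuous density $\ell_t$, and
\[\int \|\ell_t\|_{\infty} \dd \nu(t)<\infty.\]
\end{theorem}

As an application we prove a Brownian counterpart of the theorem of Wolff \cite{W} that a union of circles in the plane has positive area if the centers form a set of dimension greater than one.

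\begin{theorem} \label{t:level}
Let $B\colon \R\to \R$ be a linear Brownian motion and let $\iZ_x=B^{-1}(\{x\})$. Almost surely, for all Borel sets $T\subset \R$ with $\dim_H T>1/2$ and all Borel maps $x\colon T\to \R$ the union
\[\bigcup_{t\in T} (\iZ_{x(t)}-t)\]
contains a set of positive Lebesgue measure. The number $1/2$ cannot be lowered.
\end{theorem}

When $N/2<\alpha d<N$, Theorem~\ref{t:main} gives interior points for almost all $t$ only if $\dim_H F>3\alpha d-N$. We do not know whether this restriction is needed, nor whether our bound is sharp for $\dim_H F<2\alpha d$.

\begin{problem} \label{p:open}
Can the term $3\alpha d-\dim_H F$ be omitted from Theorem~\ref{t:main}?
\end{problem}

\bigskip

Our argument resembles in outline the method of \cite[Section~3]{BP}. There the path is revealed in order, and strong local nondeterminism controls the conditional law of what comes next. This yields exponential tails for the number of visits to a value interval, which survive a union bound over all value intervals. The uniform statement is then deduced for a fixed path. We prove exponential tails for signed and weighted counts of visits.

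The new difficulty is the size of the union bound. In \cite{BP} the set $D$ is fixed, so there are polynomially many events at each scale. Here $F$ is arbitrary, and the value $x(t)$ missed by $B(F+t)$ may depend on $t$ in any way. Describing the function $x(t)$ at a given scale takes more information than the path itself carries at that scale. However, the relevant count depends on $F$ and $x(t)$ only through a convolution of two measures in space-time. We show that such convolutions can be approximated along the graph of $B$ by members of much smaller deterministic families.

The two approximations we use, random sampling of points and of characters, are instances of Maurey's empirical method \cite{Pis}. They were combined by Alon and Pham \cite{AP} to find simple subsets of sumsets, and to show that a random Cayley graph of density $p$ on a finite abelian group has independence number at most $p^{-3/2}$, up to logarithms. The factor $3$ in \eqref{eq:theta} has the same origin as their exponent, and Problem~\ref{p:open} is analogous to Alon's conjecture that $p^{-1}$ is the truth. We need approximations whose squared error on an arbitrary set is proportional to the mass of that set. This allows chaining in the sense of Dudley \cite{D}, and it lets us bound the change of the density at one scale by the density at the previous scale. Recursions of this last type are used by Shmerkin and Suomala \cite{SS} for random measures.

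\bigskip

Section~\ref{s:prel} fixes the notation and lists the known results that we use. In Section~\ref{s:key} we prove Theorem~\ref{t:key}, an estimate for convolutions on a finite abelian group. In Section~\ref{s:visits} we apply it to fractional Brownian motion and obtain a maximal inequality. Theorems~\ref{t:density}, \ref{t:main}, and \ref{t:sharp} are proved in Section~\ref{s:main}, and Theorem~\ref{t:level} in Section~\ref{s:level}.

\section{Preliminaries} \label{s:prel}

We write $|\cdot|$ both for the Euclidean norm and for the cardinality of a finite set, and $\|\cdot\|_{\infty}$ for the supremum norm. Logarithms are natural unless a base is shown. Dyadic cubes are half-open. For the next fact see \cite[Chapter~8]{Ma}.

\begin{fact} \label{f:Frostman}
If $F\subset \R^N$ is Borel and $\dim_H F>\sigma>0$, then there is a non-zero $\sigma$-Frostman measure whose support is contained in $F$. If $F$ is compact, it also has a compact subset of dimension exactly $\sigma$.
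\end{fact}

A \emph{fractional Brownian motion of index $\alpha$} is a continuous centered Gaussian field $B=(B_1,\dots,B_d)\colon \R^N\to \R^d$ with independent coordinates such that $B(0)=0$ and
\[\E (B_i(u)-B_i(u'))^2=|u-u'|^{2\alpha}.\]
For every $z\in \R^N$ the field $B(z+\cdot)-B(z)$ has the same law as $B$. Almost surely, $B$ is $\alpha'$-H\"older continuous on bounded sets for all $\alpha'<\alpha$, see \cite[Chapter~18]{Kh}. Hence, almost surely, $\dim_H B(A)\leq (1/\alpha)\dim_H A$ for all $A\subset \R^N$. We use strong local nondeterminism in the following form \cite[Lemma~7.1]{P}.

\begin{theorem}[Pitt] \label{t:Pitt}
There is a constant $c=c(N,\alpha)>0$ such that for all $u\in \R^N$ and $0<\Delta\leq |u|$ we have
\[\Var\big(B_1(u)\,\big|\, B_1(u'): |u'-u|\geq \Delta\big)\geq c\Delta^{2\alpha}.\]
\end{theorem}

The next two inequalities are due to Hoeffding \cite{H}.

\begin{fact} \label{f:Hoeffding}
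Let $b>0$.
\begin{enumerate}[(i)]
\item If $\E Y=0$ and $|Y|\leq b$, then $\E e^{Y}\leq e^{b^2/2}$.
\item If $\overline{Y}$ is the average of $j$ independent random variables with values in $[-b,b]$, then $\P(|\overline{Y}-\E \overline{Y}|>\eps)\leq 2\exp(-j\eps^2/(2b^2))$ for all $\eps>0$.
\end{enumerate}
\end{fact}

Fix a smooth even function $\varphi\colon \R^d\to [0,\infty)$ of integral one which is supported in the unit ball. Define
\[\varphi_n(x)=2^{nd}\varphi(2^n x) \quad (n\geq 0) \qquad \textrm{and} \qquad \psi_n=\varphi_n-\varphi_{n-1} \quad (n\geq 1).\]
Put $r=2^{-n}$. Then $\psi_n$ vanishes outside $\{|x|\leq 2r\}$, and
\begin{equation} \label{eq:psi}
\int \psi_n=0, \quad \int |\psi_n|\leq 2, \quad \|\psi_n\|_{\infty}\leq \|\varphi\|_{\infty}r^{-d}, \quad \|\nabla \psi_n\|_{\infty}\leq Cr^{-d-1},
\end{equation}
where $C$ depends only on $\varphi$.

\begin{fact} \label{f:ball}
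There is a constant $C=C(d)$ such that for every finite Borel measure $\lambda$ on $\R^d$ and all $n\geq 1$, $x\in \R^d$, and $R\geq 2^{-n}$ we have
\[\lambda(\{y: |y-x|\leq R\})\leq CR^d \|\lambda*\varphi_{n-1}\|_{\infty}.\]
\end{fact}

\begin{proof}
The left-hand side is at most the integral of $\lambda*\varphi_{n-1}$ over the ball of radius $R+2^{-n+1}\leq 3R$ centered at $x$.
\end{proof}

\section{A key theorem} \label{s:key}

In this section $G$ is a finite abelian group and $\Lambda=\log(4|G|)>1$. We bound the correlation of a random function on $G$ with all convolutions of a given class at once.

\begin{definition}
For $v,w\colon G\to \R$ and $S\subset G$ let
\[\langle v,w\rangle=\sum_{z\in G} v(z)w(z), \qquad v(S)=\sum_{z\in S} v(z), \qquad \|v\|_S^2=\sum_{z\in S} v(z)^2,\]
and let $(v*w)(z)=\sum_{z'\in G} v(z')w(z-z')$. For $a,b\in (0,1]$ define
\[\iP_a=\{p\colon G\to [0,a] \textrm{ such that } p(G)\leq 1\} \quad \textrm{and} \quad \omega=\omega(a,b)=\max\{a,b,(ab)^{1/3}\}.\]
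\end{definition}

\begin{definition}
Let $S\subset G$ be a random set and let $\xi\colon G\to [-1,1]$ be a random function vanishing outside $S$. For $D\geq 1$ we call the pair $(S,\xi)$ \emph{$D$-subgaussian} if every deterministic $v\colon G\to \R$ satisfies
\[\E \exp\left(\langle v,\xi\rangle-D\|v\|_S^2\right)\leq 1.\]
\end{definition}

\begin{theorem} \label{t:key}
Let $(S,\xi)$ be $D$-subgaussian, let $a,b\in (0,1]$, and let $\kappa>0$. With probability at least $1-1/|G|$, for all $p\in \iP_a$ and $q\in \iP_b$ we have
\[|\langle p*q,\xi\rangle|\leq 108\Lambda^2\left(\kappa D\omega\cdot (p*q)(S)+\frac{1}{\kappa}\right).\]
\end{theorem}

The proof rests on a deterministic lemma. It is essential that the families in it do not depend on $S$. The sampling constructions in its two cases should be compared with those of \cite[Section~2]{AP}.

\begin{lemma} \label{l:net}
Let $a,b\in (0,1]$. For each integer $j\geq 1$ there is a family $\iW_j$ of at most $e^{2j\Lambda}$ real functions on $G$ with the following property. For all $p\in \iP_a$, $q\in \iP_b$, and $S\subset G$ there is a $w\in \iW_j$ such that
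\begin{equation} \label{eq:net}
\|p*q-w\|_S^2\leq \frac{6\Lambda \omega}{j}\, (p*q)(S).
\end{equation}
\end{lemma}

\begin{proof}
We write $g=p*q$ and distinguish two cases.

First suppose that $j\leq (ab)^{-1/3}$. Let $\iA$ consist of the functions $\pm 2\sqrt{ab}\,\re \chi$ and $\pm 2\sqrt{ab}\,\im \chi$, where $\chi$ runs over the characters of $G$. Put $\eps=\sqrt{8ab\Lambda/j}$ and
\[\iW_j=\left\{\max\left\{0,\frac{v_1+\dots+v_j}{j}-\eps\right\}: v_1,\dots,v_j\in \iA\right\}.\]
Then $|\iW_j|\leq (4|G|)^j=e^{j\Lambda}$. With $\widehat{p}(\chi)=\sum_z p(z)\overline{\chi(z)}$ we have $g=\sum_{\chi} c_{\chi}\chi$, where $c_{\chi}=\widehat{p}(\chi)\widehat{q}(\chi)/|G|$. The Cauchy--Schwarz inequality and Parseval's identity give
\[\sum_{\chi} |c_{\chi}|\leq \|p\|_G \|q\|_G\leq \sqrt{ab}.\]
As $g$ is real, $g=\sum_{\chi}(\re c_{\chi}\re \chi-\im c_{\chi}\im \chi)$. Since $\iA$ is symmetric, it follows that $g$ lies in the convex hull of $\iA$. Thus there are independent random elements $v_1,\dots,v_j$ of $\iA$, each with mean $g$. Let $\overline{v}$ be their average. By Fact~\ref{f:Hoeffding}(ii), for each $z\in G$ we have
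\[\P(|\overline{v}(z)-g(z)|>\eps)\leq 2\exp\left(-\frac{j\eps^2}{8ab}\right)=\frac{1}{2|G|}.\]
Hence some realization satisfies $\|\overline{v}-g\|_{\infty}\leq \eps$. As $g\geq 0$, the function $w=\max\{0,\overline{v}-\eps\}\in \iW_j$ satisfies $0\leq g-w\leq \min\{g,2\eps\}$. Therefore $(g-w)^2\leq 2\eps g$ pointwise. Our assumption on $j$ yields $\sqrt{abj}\leq (ab)^{1/3}\leq \omega$, so
\[2\eps=\frac{2\sqrt{8\Lambda}\sqrt{abj}}{j}\leq \frac{6\Lambda\omega}{j}.\]
Summing over $S$ proves \eqref{eq:net}.

Now suppose that $j>(ab)^{-1/3}$. Add a new symbol $\partial$ to $G$, and let every sum involving $\partial$ be equal to $\partial$. Let $\iW_j$ be the family of functions
\begin{equation} \label{eq:emp}
w(z)=\frac{1}{j^2}\sum_{i=1}^{j}\sum_{k=1}^{j} \one\{X_i+Y_k=z\} \qquad (z\in G),
\end{equation}
where $X_1,\dots,X_j,Y_1,\dots,Y_j\in G\cup \{\partial\}$. Then $|\iW_j|\leq (|G|+1)^{2j}\leq e^{2j\Lambda}$. Extend $p$ and $q$ to probability distributions by putting the missing mass on $\partial$. Choose the $X_i$ according to $p$ and the $Y_k$ according to $q$, all independently. Then $\E w(z)=g(z)$. Two terms of \eqref{eq:emp} are independent unless they share an index, and
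\[\P(X_1+Y_1=X_1+Y_2=z)=\sum_{z'\in G} p(z')q(z-z')^2\leq b g(z).\]
In the same way $\P(X_1+Y_1=X_2+Y_1=z)\leq ag(z)$. Since $1/j\leq \omega$, we obtain
\[\Var w(z)\leq \frac{j^2+j^3 a+j^3 b}{j^4}\, g(z)\leq \frac{3\omega}{j}\, g(z).\]
Thus $\E\|g-w\|_S^2\leq 3\omega g(S)/j$, and some realization satisfies \eqref{eq:net}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:key}]
Let $J=\lceil \log_2 |G|\rceil$. For $0\leq i\leq J$ let $\iW^i=\iW_{2^i}$ be the family of Lemma~\ref{l:net}, and let $\iW^{-1}=\{0\}$. Define
\[\iV_i=\{\pm (w-w'): w\in \iW^i,\ w'\in \iW^{i-1}\} \qquad (0\leq i\leq J).\]
These families are deterministic, and $|\iV_i|\leq 2\exp(3\cdot 2^i\Lambda)\leq \exp(4\cdot 2^i\Lambda)$. For $v\in \iV_i$ apply the subgaussian property to $2^i\kappa v$. By Markov's inequality,
\begin{equation} \label{eq:incr}
\langle v,\xi\rangle\leq 2^i\kappa D\|v\|_S^2+\frac{5\Lambda}{\kappa}
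\end{equation}
fails with probability at most $\exp(-5\cdot 2^i\Lambda)$. Hence \eqref{eq:incr} holds for all $0\leq i\leq J$ and $v\in \iV_i$, except on an event of probability at most
\[\sum_{i=0}^{J} \exp(-2^i\Lambda)\leq \sum_{j=1}^{\infty} (4|G|)^{-j}\leq \frac{1}{|G|}.\]

Fix an outcome $(S,\xi)$ outside this event. Let $p\in \iP_a$, $q\in \iP_b$, and $g=p*q$. By Lemma~\ref{l:net} we can choose $w_i\in \iW^i$ for $0\leq i\leq J$ such that
\begin{equation} \label{eq:wi}
\|g-w_i\|_S^2\leq 6\Lambda\omega 2^{-i} g(S).
\end{equation}
As $0\leq g\leq a\leq \omega$, this inequality also holds for $i=-1$ with $w_{-1}=0$. Therefore $\|w_i-w_{i-1}\|_S^2\leq 36\Lambda\omega 2^{-i}g(S)$, and \eqref{eq:incr} gives
\[|\langle w_i-w_{i-1},\xi\rangle|\leq 36\Lambda \left(\kappa D\omega g(S)+\frac{1}{\kappa}\right) \qquad (0\leq i\leq J).\]
The same bound holds for $|\langle g-w_J,\xi\rangle|$. Indeed, $|\xi|\leq \one_S$ and $2^J\geq |G|$, so \eqref{eq:wi} yields
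\[|\langle g-w_J,\xi\rangle|\leq \sqrt{|G|}\,\|g-w_J\|_S\leq \sqrt{6\Lambda\omega g(S)}\leq 3\Lambda\kappa\omega g(S)+\frac{1}{2\kappa}.\]
We add these $J+2$ estimates. Since $J+2\leq 3\Lambda$, the theorem follows.
\end{proof}

\section{A maximal inequality} \label{s:visits}

In this section we fix $\sigma,\tau\in (0,N]$ satisfying \eqref{eq:theta}, and we put
\begin{equation} \label{eq:eta}
\eta=\frac{\theta/\alpha-d}{2(4d+3N/\alpha+1)}\in (0,1/6).
\end{equation}
The letter $C$ denotes finite constants that depend only on $N,d,\alpha,\sigma,\tau$, and $\varphi$, and may change from line to line.

\begin{definition}
Let $Q=[1,2)^N$. Let $\iM_{\sigma}$ be the set of Borel measures $\mu$ on $Q$ such that $\mu(I)\leq 2^{-k\sigma}$ for all $k\geq 0$ and all dyadic cubes $I\subset Q$ of side length $2^{-k}$. A triple $(\mu,f,\nu)$ is \emph{admissible} if $\mu\in \iM_{\sigma}$, $\nu\in \iM_{\tau}$, and $f\colon Q\to \R^d$ is a Borel map with $|f|\leq 1$. For $t\in Q$ let $\lambda_t$ be the image of $\mu$ under $s\mapsto B(s+t)+f(s)$. Define
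\[M_n=\sup \int \|\lambda_t*\varphi_n\|_{\infty}\dd \nu(t) \quad \textrm{and} \quad R_n=\sup \int \|\lambda_t*\psi_n\|_{\infty}\dd \nu(t),\]
where the suprema are over all admissible triples.
\end{definition}

The integrands are continuous in $t$. The measures involved have total mass at most one, so $M_n$ and $R_n$ are finite for every path.

\begin{theorem} \label{t:max}
Almost surely, there is a $K<\infty$ such that $R_n\leq K2^{-\eta n/2}$ for all $n\geq 1$.
\end{theorem}

We begin by setting up the discrete objects to which Theorem~\ref{t:key} will be applied. All of them depend on an integer $n\geq 4$, which we omit from the notation.

\begin{definition}
Let
\[r=2^{-n}, \qquad \delta=2^{-\lceil (1+2\eta)n/\alpha\rceil}, \qquad \Delta=2^{-\lfloor (1-\eta)n/\alpha\rfloor}, \qquad \rho=n\Delta^{\alpha}.\]
Then $\Delta/\delta$ is an integer, $\Delta\leq 1$, $\rho\geq 4r$, and
\begin{equation} \label{eq:scales}
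r^{1+2\eta}/2\leq \delta^{\alpha}\leq r^{1+2\eta}, \qquad r^{1-\eta}\leq \Delta^{\alpha}\leq 2r^{1-\eta}.
\end{equation}
Consider the lattice $\LL=\delta\Z^N\times \delta^{\alpha}\Z^d$ and the finite group $G=\LL/(2^{n+3}\delta^{-1}\LL)$. Then $|G|\geq 2^n$ and $\Lambda=\log(4|G|)\leq Cn$. The quotient map is injective on
\[\Omega=\{(u,x)\in \LL: u\in [0,4)^N,\ |x|\leq 2^{n+1}\},\]
and we identify $\Omega$ with its image in $G$. Let
\[U=\delta\Z^N\cap [2,4)^N \quad \textrm{and} \quad V=\{x\in \delta^{\alpha}\Z^d: |x|\leq 2^{n+1}\}.\]
\end{definition}

\begin{definition}
For $u\in U$ let $\iF_u$ be the $\sigma$-algebra generated by the variables $B(u')$, where $u'\in (u+\Delta\Z^N)\cap [1,4)^N$ precedes $u$ in the lexicographic order. Let $m(u)=\E(B(u)\,|\,\iF_u)$ and
\[S=\{(u,x)\in U\times V: |x-m(u)|\leq \rho\}.\]
For $(u,x)\in U\times V$ define
\[h(u,x)=\frac{r^d\psi_n(B(u)-x)}{2\|\varphi\|_{\infty}} \quad \textrm{and} \quad \overline{h}(u,x)=\E(h(u,x)\,|\,\iF_u).\]
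Extend both functions by zero to $G$, and let $\xi=\one_S\cdot (h-\overline{h})$.
\end{definition}

Thus $\langle v,h\rangle$ is a signed count of the visits of $B$ to balls of radius $2r$, weighted by $v$. By \eqref{eq:psi} we have $|h|\leq 1/2$, so $|\xi|\leq 1$. The following lemma is analogous to the conditional estimates of \cite[Section~3]{BP}.

\begin{lemma} \label{l:visits}
The following statements hold.
\begin{enumerate}[(i)]
\item \label{v1} $|\overline{h}|\leq Cr^{\eta(d+1)}$.
\item \label{v2} The pair $(S,\xi)$ is $D$-subgaussian for a deterministic $D\leq Cn^d r^{-3\eta(d+N/\alpha)}$.
\item \label{v3} Almost surely, for all large $n$ we have $|B(u)-m(u)|\leq \rho/2$ for all $u\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in U$. As $B$ is Gaussian with independent, identically distributed coordinates, $B(u)-m(u)$ is independent of $\iF_u$, and its coordinates are independent centered normal variables with a common deterministic variance $\varsigma_u^2$. The points defining $\iF_u$ are at distance at least $\Delta$ from $u$, and $u-(\Delta,0,\dots,0)$ is one of them. Since $\Delta\leq |u|$, Theorem~\ref{t:Pitt} gives the first inequality in
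\begin{equation} \label{eq:var}
c\Delta^{2\alpha}\leq \varsigma_u^2\leq \Delta^{2\alpha},
\end{equation}
and predicting $B(u)$ by $B(u-(\Delta,0,\dots,0))$ gives the second.

\eqref{v1} Let $\pi_u$ be the density of $B(u)-m(u)$. By \eqref{eq:var} we have $\|\nabla \pi_u\|_{\infty}\leq C\Delta^{-\alpha(d+1)}$. As $\psi_n$ has integral zero,
\[\overline{h}(u,x)=\frac{r^d}{2\|\varphi\|_{\infty}}\int \psi_n(y)\big(\pi_u(y+x-m(u))-\pi_u(x-m(u))\big)\dd y.\]
Only $|y|\leq 2r$ contributes, so \eqref{eq:psi} and \eqref{eq:scales} yield
\[|\overline{h}(u,x)|\leq C(r/\Delta^{\alpha})^{d+1}\leq Cr^{\eta(d+1)}.\]

\eqref{v2} Fix $v\colon G\to \R$. For $u\in U$ let
\[Y_u=\sum_{x\in V} v(u,x)\xi(u,x) \quad \textrm{and} \quad b_u=\sum_{x\in V} |v(u,x)|\one_S(u,x).\]
The indicators $\one_S(u,x)$ are $\iF_u$-measurable. Hence $b_u$ is $\iF_u$-measurable and $\E(Y_u\,|\,\iF_u)=0$. Also $|Y_u|\leq b_u$. Put $P=(\Delta/\delta)^N$. Fact~\ref{f:Hoeffding}(i), applied conditionally, gives
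\begin{equation} \label{eq:step}
\E\left(\exp(PY_u-P^2b_u^2/2)\,\middle|\,\iF_u\right)\leq 1.
\end{equation}
The set $U$ splits into $P$ residue classes modulo $\Delta\Z^N$. If $u$ precedes $u'$ in the same class, then $\iF_u\subset \iF_{u'}$, and $Y_u$ and $b_u$ are $\iF_{u'}$-measurable. Applying \eqref{eq:step} successively along a class $\iC$, starting from its last element, we obtain
\[\E\exp\Big(\sum_{u\in \iC} (PY_u-P^2b_u^2/2)\Big)\leq 1.\]
We average over the $P$ classes and use the convexity of the exponential function:
\[\E\exp\Big(\langle v,\xi\rangle-\frac{P}{2}\sum_{u\in U} b_u^2\Big)\leq 1.\]
Let $H$ be the largest number of points of $\delta^{\alpha}\Z^d$ in a closed ball of radius $\rho$. By the Cauchy--Schwarz inequality $\sum_u b_u^2\leq H\|v\|_S^2$, so we can take $D=PH$. Finally, \eqref{eq:scales} implies that $P\leq Cr^{-3\eta N/\alpha}$ and $H\leq C(\rho/\delta^{\alpha})^d\leq Cn^d r^{-3\eta d}$.

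\eqref{v3} By \eqref{eq:var} we have $\rho\geq n\varsigma_u$, so $\P(|B(u)-m(u)|>\rho/2)\leq 2d\exp(-n^2/(8d))$. Since $|U|\leq e^{Cn}$, the claim follows from a union bound and the Borel--Cantelli lemma.
\end{proof}

The next lemma is the step from one scale to the next.

\begin{lemma} \label{l:rec}
Almost surely, for all large $n$ we have
\[R_n\leq Cn^{2d+2}\,2^{-\eta n}(1+M_{n-1}).\]
\end{lemma}

\begin{proof}
Let $a=\delta^{\sigma}$ and $b=\delta^{\tau}$, so that $\omega(a,b)=\delta^{\theta}$. Apply Theorem~\ref{t:key} to $(S,\xi)$ with $\kappa=(\delta^{\theta}r^d)^{-1/2}$. Since $|G|\geq 2^n$, the Borel--Cantelli lemma shows that, almost surely, its conclusion holds for all large $n$. As $\delta\leq r^{1/\alpha}$, this gives
\begin{equation} \label{eq:good}
r^{-d}|\langle p*q,\xi\rangle|\leq Cn^2 r^{(\theta/\alpha-d)/2}\left(Dr^{-d}(p*q)(S)+1\right)
\end{equation}
for all $p\in \iP_a$ and $q\in \iP_b$.

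For $s\in Q$ let $\overline{s}\in \delta\Z^N$ be obtained by rounding down each coordinate. For $y\in \R^d$ define $\widetilde{y}\in \delta^{\alpha}\Z^d$ in the same way. Choose $\alpha'<\alpha$ with $\alpha'(1+2\eta)>\alpha(1+\eta)$. By $\alpha'$-H\"older continuity and \eqref{eq:scales}, almost surely, for all large $n$ we have
\begin{equation} \label{eq:round}
|B(s+t)-B(\overline{s}+\overline{t})|+2\sqrt{d}\,\delta^{\alpha}\leq r^{1+\eta} \quad \textrm{for all } s,t\in Q.
\end{equation}
Fix a path and an $n$ such that \eqref{eq:good}, \eqref{eq:round}, and the inequality of Lemma~\ref{l:visits}\eqref{v3} hold, and such that $\max_{[2,4]^N}|B|+3\leq 2^n$. The rest of the argument is deterministic.

Let $(\mu,f,\nu)$ be admissible. The function $\lambda_t*\psi_n(x)$ is jointly continuous in $(t,x)$ and vanishes for $|x|>2^n$. Enumerate a countable dense subset of $\{|x|\leq 2^n\}$, and let $x(t)$ be its first element satisfying
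\[|\lambda_t*\psi_n(x(t))|\geq \|\lambda_t*\psi_n\|_{\infty}/2.\]
Then $x(t)$ is a Borel function of $t$. Split $Q$ into two Borel sets according to the sign of $\lambda_t*\psi_n(x(t))$. The restrictions of $\nu$ to these sets belong to $\iM_{\tau}$. Therefore it suffices to prove that
\begin{equation} \label{eq:goal}
\left|\iint \psi_n(Z)\dd \mu \dd \nu\right|\leq Cn^{2d+2}r^{\eta}(1+M_{n-1})
\end{equation}
for every admissible triple and every Borel map $x\colon Q\to \R^d$ with $|x|\leq 2^n$, where
\[Z=Z(s,t)=B(s+t)+f(s)-x(t).\]

We apply Fact~\ref{f:ball} to $\lambda_t$ and the ball centered at $x(t)$, and integrate in $t$. This yields
\begin{equation} \label{eq:mass}
(\mu\times \nu)(|Z|\leq R)\leq CR^d M_{n-1} \quad \textrm{for all } R\geq r.
\end{equation}
Define
\[Z'=B(\overline{s}+\overline{t})+\widetilde{f(s)}-\widetilde{x(t)}.\]
By \eqref{eq:round} we have $|Z-Z'|\leq r^{1+\eta}\leq r$. Thus $\psi_n(Z)=\psi_n(Z')=0$ if $|Z|>3r$, and \eqref{eq:psi} and \eqref{eq:mass} give
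\begin{equation} \label{eq:e1}
\iint |\psi_n(Z)-\psi_n(Z')|\dd \mu\dd \nu\leq Cr^{-d-1}r^{1+\eta}r^d M_{n-1}=Cr^{\eta}M_{n-1}.
\end{equation}

Let $p$ be the image of $\mu$ under $s\mapsto (\overline{s},-\widetilde{f(s)})$, and let $q$ be the image of $\nu$ under $t\mapsto (\overline{t},\widetilde{x(t)})$. These measures live on $\Omega$, and we view them as functions on $G$. The preimage of a point lies in a dyadic cube of side length $\delta$, so $p\in \iP_a$ and $q\in \iP_b$. Their convolution $g=p*q$ is the image of $\mu\times \nu$ under
\[(s,t)\mapsto \big(\overline{s}+\overline{t},\ \widetilde{x(t)}-\widetilde{f(s)}\big)\in U\times V.\]
Consequently,
\begin{equation} \label{eq:e2}
\iint \psi_n(Z')\dd \mu\dd \nu=2\|\varphi\|_{\infty}r^{-d}\langle g,h\rangle.
\end{equation}

We use Lemma~\ref{l:visits}\eqref{v3} twice. First, $(u,y)\in S$ implies $|B(u)-y|\leq 2\rho$. Hence \eqref{eq:mass} and \eqref{eq:scales} yield
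\begin{equation} \label{eq:gS}
g(S)\leq (\mu\times \nu)(|Z'|\leq 2\rho)\leq (\mu\times \nu)(|Z|\leq 3\rho)\leq Cn^d r^{d-\eta d}M_{n-1}.
\end{equation}
Second, $h(u,y)\neq 0$ implies $|y-m(u)|\leq 2r+\rho/2\leq \rho$. Thus $h$ vanishes outside $S$, that is,
\begin{equation} \label{eq:split}
h=\xi+\one_S\overline{h}.
\end{equation}
By Lemma~\ref{l:visits}\eqref{v1} and \eqref{eq:gS} we have
\begin{equation} \label{eq:e3}
r^{-d}|\langle g,\one_S\overline{h}\rangle|\leq Cr^{-d+\eta(d+1)}g(S)\leq Cn^d r^{\eta}M_{n-1}.
\end{equation}
By \eqref{eq:good}, Lemma~\ref{l:visits}\eqref{v2}, \eqref{eq:gS}, and the definition \eqref{eq:eta} of $\eta$ we have
\begin{equation} \label{eq:e4}
\begin{split}
r^{-d}|\langle g,\xi\rangle|&\leq Cn^2 r^{\eta(4d+3N/\alpha+1)}\left(n^{2d}r^{-\eta(4d+3N/\alpha)}M_{n-1}+1\right)\\
&\leq Cn^{2d+2}r^{\eta}(1+M_{n-1}).
\end{split}
\end{equation}
Now \eqref{eq:goal} follows from \eqref{eq:e1}, \eqref{eq:e2}, \eqref{eq:split}, \eqref{eq:e3}, and \eqref{eq:e4}.
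\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:max}]
By Lemma~\ref{l:rec}, almost surely, there is an $n_0$ such that
\begin{equation} \label{eq:Rn}
R_n\leq 2^{-\eta n/2}(1+M_{n-1}) \quad \textrm{for all } n>n_0.
\end{equation}
Since $\varphi_n=\varphi_{n-1}+\psi_n$, we have $M_n\leq M_{n-1}+R_n$. Therefore for all $n>n_0$ we obtain
\[1+M_n\leq (1+M_{n_0})\prod_{k>n_0}\left(1+2^{-\eta k/2}\right)<\infty.\]
So the sequence $(M_n)$ is bounded. The theorem follows from \eqref{eq:Rn} and the finiteness of $R_1,\dots,R_{n_0}$.
\end{proof}

\section{The main theorems} \label{s:main}

We now deduce Theorems~\ref{t:density} and \ref{t:main}, and then construct the sets of Theorem~\ref{t:sharp}.

\begin{proof}[Proof of Theorem~\ref{t:density}]
Let $\eta$ be given by \eqref{eq:eta}, and put $\beta=\eta/4$ and $\gamma=\beta/(d+1+\beta)$. Almost surely, the conclusion of Theorem~\ref{t:max} holds for all the fields $B^z=B(z+\cdot)-B(z)$ with $z\in \Z^N$. Fix such a path.

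Suppose first that $(\mu,f,\nu)$ is admissible, and let
\[\Theta(t)=\|\lambda_t*\varphi_0\|_{\infty}+\sum_{n=1}^{\infty} 2^{\beta n}\|\lambda_t*\psi_n\|_{\infty}.\]
By Theorem~\ref{t:max} we have $\int \Theta\dd \nu<\infty$. Assume that $\Theta(t)<\infty$. Then $\lambda_t*\varphi_n$ converges uniformly to a continuous function $\ell_t$, with
\[\|\ell_t\|_{\infty}\leq \Theta(t) \quad \textrm{and} \quad \|\ell_t-\lambda_t*\varphi_n\|_{\infty}\leq 2^{-\beta n}\Theta(t).\]
As $\lambda_t*\varphi_n\to \lambda_t$ weakly, $\ell_t$ is a density of $\lambda_t$. The function $\lambda_t*\varphi_n$ has Lipschitz constant at most $C2^{n(d+1)}$, so for all $n\geq 0$ we have
\[|\ell_t(x)-\ell_t(y)|\leq 2^{1-\beta n}\Theta(t)+C2^{n(d+1)}|x-y|.\]
For $0<|x-y|\leq 1$ take the largest $n$ with $2^{-n(d+1+\beta)}\geq |x-y|$. The right-hand side is then at most $C(1+\Theta(t))|x-y|^{\gamma}$. This proves the theorem for admissible triples, and the same argument applies to every $B^z$.

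In the general case we split $\nu$ into its finitely many non-zero restrictions to cubes $z'+Q$ with $z'\in \Z^N$. We split $\mu$ into finitely many restrictions to Borel sets, each of which lies in a cube $z+Q$ with $z\in \Z^N$ and is mapped by $f$ into a unit ball, centered at $y$ say. For $s\in z+Q$ and $t\in z'+Q$ we have
\[B(s+t)+f(s)=B^{z+z'}\big((s-z)+(t-z')\big)+(f(s)-y)+\big(B(z+z')+y\big).\]
The last term is a constant. After translation and multiplication by positive constants, the pieces of $\mu$ and $\nu$ belong to $\iM_{\sigma}$ and $\iM_{\tau}$, respectively. So the admissible case applies to each pair of pieces, and it remains to add up the finitely many densities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix a path for which the conclusion of Theorem~\ref{t:density} holds for all rational $\sigma,\tau\in (0,N]$ satisfying \eqref{eq:theta}. Let $F$ and $f$ be given, and put $\tau_0=\max\{\alpha d,3\alpha d-\dim_H F\}$. There is nothing to prove if $\tau_0\geq N$. Otherwise let $\tau\in (\tau_0,N]$ be rational. It suffices to show that $\dim_H \iE(F,f)\leq \tau$.

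Choose a rational $\sigma$ such that $\alpha d<\sigma<\dim_H F$ and $\sigma+\tau>3\alpha d$. Then \eqref{eq:theta} holds. By Fact~\ref{f:Frostman} and Lusin's theorem there are a compact set $F_0\subset F$ on which $f$ is continuous and a non-zero $\sigma$-Frostman measure $\mu$ supported in $F_0$. We redefine $f$ to be zero outside $F_0$, which makes it bounded. Let $\lambda_t$ be the image of $\mu$ under $s\mapsto B(s+t)+f(s)$, and let
\[E_0=\{t\in \R^N: \lambda_t \textrm{ has no continuous density}\}.\]
As $\lambda_t$ has compact support, $t\notin E_0$ if and only if the sequence $\lambda_t*\varphi_n$ is Cauchy in the supremum norm. Each map $t\mapsto \|\lambda_t*(\varphi_n-\varphi_k)\|_{\infty}$ is continuous, so $E_0$ is a Borel set. By Theorem~\ref{t:density} every $\tau$-Frostman measure vanishes on $E_0$. Hence Fact~\ref{f:Frostman} implies that $\dim_H E_0\leq \tau$.

Let $t\notin E_0$. The continuous density of $\lambda_t$ is positive on a non-empty open set. This open set lies in the support of $\lambda_t$, which is contained in the compact set $\{B(s+t)+f(s): s\in F_0\}$. Thus the original exceptional set $\iE(F,f)$ is contained in $E_0$, and the theorem follows.
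\end{proof}

Theorem~\ref{t:sharp} is a consequence of H\"older continuity alone, by way of the following lemma.

\begin{lemma} \label{l:null}
Almost surely the following holds. If $T\subset \R^N$ is a countable union of compact sets of dimension less than $\alpha d$, then $B^{-1}(\{x\})-T$ has Lebesgue measure zero for almost every $x\in \R^d$.
\end{lemma}

\begin{proof}
Fix a path such that $\dim_H B(A)\leq (1/\alpha)\dim_H A$ for all $A$. Then for every $s\in \R^N$ the set $B(s+T)$ is a countable union of sets of dimension less than $d$, so it has measure zero. The set
\[\{(s,B(s+t)): s\in \R^N,\ t\in T\}\subset \R^N\times \R^d\]
is a countable union of compact sets. Its section over $s$ is $B(s+T)$, and its section over $x$ is $B^{-1}(\{x\})-T$. Fubini's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $T\subset \R^N$ be the union of a sequence of compact sets whose dimensions increase strictly to $\alpha d$. Then $\dim_H T=\alpha d$. By Lemma~\ref{l:null} there is a countable dense set $X\subset \R^d$ such that $B^{-1}(X)-T$ has measure zero. Its complement contains a compact set $F_0$ of positive measure. By Fact~\ref{f:Frostman}, for every $\sigma\in (0,N]$ there is a compact set $F\subset F_0$ with $\dim_H F=\sigma$. For all $t\in T$ the set $B(F+t)$ is disjoint from $X$, so it has empty interior. Hence $T\subset \iE(F)$ and $\dim_H \iE(F)\geq \alpha d$. If $\sigma\geq 2\alpha d$, then this matches the upper bound of Theorem~\ref{t:main}.
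\end{proof}

\section{Unions of translated level sets} \label{s:level}

In this section $B\colon \R\to \R$ is a linear Brownian motion. We prove Theorem~\ref{t:level} by placing the chosen levels in the drift. We need two classical properties of local time. They follow from Trotter's theorem and the Ray--Knight theorem, respectively, see \cite[Chapter~6]{MP}.

\begin{fact} \label{f:lt}
Almost surely, for every integer $k\geq 1$ the image under $B$ of Lebesgue measure on $[0,k]$ has a continuous density $L_k$, and for every $y\in \R$ we have $L_k(y)>0$ for all large $k$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{t:level}]
If $\sigma\in (1/2,1]$ and $\tau=1$, then \eqref{eq:theta} holds. Fix a path which satisfies Fact~\ref{f:lt}, and the conclusion of Theorem~\ref{t:density} for $\tau=1$ and all rational $\sigma\in (1/2,1]$. Let $T$ and $x$ be given, and choose a rational $\sigma\in (1/2,\dim_H T)$. By Fact~\ref{f:Frostman} and Lusin's theorem there are a compact set $T_0\subset T$ on which $x$ is continuous and a non-zero $\sigma$-Frostman measure $\mu$ supported in $T_0$. By Fact~\ref{f:lt} there is a $k$ such that
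\[\int L_k(x(t))\dd \mu(t)>0.\]
Let $I$ be a compact interval containing $[0,k]-T_0$. For $u\in I$ let $\lambda_u$ be the image of $\mu$ under $t\mapsto B(t+u)-x(t)$. We apply Theorem~\ref{t:density} with Lebesgue measure on $I$ as $\nu$. Thus $\lambda_u$ has a continuous density $\ell_u$ for almost every $u\in I$, and $\int_I \|\ell_u\|_{\infty}\dd u<\infty$. By the choice of $I$, for all $n$ we have
\[\int_I \lambda_u*\varphi_n(0)\dd u=\int\!\!\int_I \varphi_n(B(t+u)-x(t))\dd u\dd \mu(t)\geq \int L_k*\varphi_n(x(t))\dd \mu(t).\]
Dominated convergence on both sides yields
\[\int_I \ell_u(0)\dd u\geq \int L_k(x(t))\dd \mu(t)>0.\]
Hence $\ell_u(0)>0$ on a set of $u$ of positive measure. For each such $u$ the support of $\lambda_u$ contains $0$. By compactness there is a $t\in T_0$ with $B(t+u)=x(t)$, that is, $u\in \iZ_{x(t)}-t$. This proves the first claim.

If $T$ is compact and $\dim_H T<1/2$, then Lemma~\ref{l:null} shows that the union has measure zero for almost every constant map $x$. So the number $1/2$ cannot be lowered.
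\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} N.~Alon and H.~T.~Pham, Random Cayley graphs and random sumsets, preprint (2025), arXiv:2509.02561.

\bibitem{BP} R.~Balka and Y.~Peres, Uniform dimension results for fractional Brownian motion, \emph{J. Fractal Geom.} \textbf{4} (2017), 147--183.

\bibitem{D} R.~M.~Dudley, The sizes of compact subsets of Hilbert space and continuity of Gaussian processes, \emph{J. Funct. Anal.} \textbf{1} (1967), 290--330.

\bibitem{EH} M.~Erraoui and Y.~Hakiki, Images of fractional Brownian motion with deterministic drift: positive Lebesgue measure and non-empty interior, arXiv:2112.02055.

\bibitem{H} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem{Kh} J.-P.~Kahane, \emph{Some random series of functions}, second edition, Cambridge University Press, 1985.

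\bibitem{K69} R.~Kaufman, Une propri\'et\'e m\'etrique du mouvement brownien, \emph{C. R. Acad. Sci. Paris} \textbf{268} (1969), 727--728.

\bibitem{K75} R.~Kaufman, Fourier analysis and paths of Brownian motion, \emph{Bull. Soc. Math. France} \textbf{103} (1975), 427--432.

\bibitem{K89} R.~Kaufman, Dimensional properties of one-dimensional Brownian motion, \emph{Ann. Probab.} \textbf{17} (1989), 189--193.

\bibitem{KWX} D.~Khoshnevisan, D.~Wu, and Y.~Xiao, Sectorial local non-determinism and the geometry of the Brownian sheet, \emph{Electron. J. Probab.} \textbf{11} (2006), 817--843.

\bibitem{Ma} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{MP} P.~M\"orters and Y.~Peres, \emph{Brownian motion}, Cambridge University Press, 2010.

\bibitem{Pis} G.~Pisier, Remarques sur un r\'esultat non publi\'e de B.~Maurey, \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp.~5, \'Ecole Polytechnique, Palaiseau, 1981.

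\bibitem{P} L.~D.~Pitt, Local times for Gaussian vector fields, \emph{Indiana Univ. Math. J.} \textbf{27} (1978), 309--330.

\bibitem{SS} P.~Shmerkin and V.~Suomala, Spatially independent martingales, intersections, and applications, \emph{Mem. Amer. Math. Soc.} \textbf{251} (2018), no.~1195.

\bibitem{W} T.~Wolff, Local smoothing type estimates on $L^p$ for large $p$, \emph{Geom. Funct. Anal.} \textbf{10} (2000), 1237--1288.

\bibitem{WX} D.~Wu and Y.~Xiao, Dimensional properties of fractional Brownian motion, \emph{Acta Math. Sin. (Engl. Ser.)} \textbf{23} (2007), 613--622.

\end{thebibliography}

\end{document}
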